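# Exact limits to the representational capacity of independent neurons

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mutual information between $p$ equiprobable stimuli and $N$ independent, randomly tuned neurons is studied without specifying the distribution of the responses. For every $p$ and $N$, we determine the exact interval of values compatible with given single-neuron informations. The upper end is obtained in closed form, and is reached by units that confine the stimulus to a random list of nearly constant length. The lower end is a minimum over one parameter per unit, and is reached by units that either stay silent or point, with errors, to one stimulus. This extends the known extremes of information combining from two stimuli to any number. As consequences, the phenomenological ceiling formula is a universal lower bound up to $1/e$ nats, and the single-neuron information sets sharp limits on the rate of saturation.

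## I. Introduction

A single sensory neuron usually says little about which stimulus has been presented, whereas a population may identify it almost with certainty. The information carried by one cell is fairly easy to measure, and that carried by many cells is not. To what extent does the first determine the second? For $p\ge2$ equiprobable stimuli $s$ and responses $\mathbf r=(r_1,\dots,r_N)$, the quantity in question is

$$I=\frac1p\sum_{s=1}^p\sum_{\mathbf r}P(\mathbf r|s)\ln\frac{P(\mathbf r|s)}{P(\mathbf r)},\qquad P(\mathbf r)=\frac1p\sum_{s=1}^pP(\mathbf r|s). \tag{1}$$

Sums become integrals for continuous responses. Information is measured in nats, so $I\le\ln p$.

In recordings from the macaque temporal cortex, $I$ first grows in proportion to $N$ and then levels off. Gawne and Richmond [1] attributed this to a fixed overlap between the informations of different cells. Rolls, Treves and Tovee [2] tied the overlap to the ceiling $\ln p$ (see also [3]). If cell $j$ alone provides $I_j$, their description reads

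$$I_{\rm ceil}=\ln p\,\Big[1-\prod_{j=1}^N(1-y_j)\Big],\qquad y_j=\frac{I_j}{\ln p}. \tag{2}$$

Samengo and Treves [4] replaced this phenomenology by explicit models of independent units with random tuning, either discrete and noiseless or Gaussian. They obtained the initial slope and found an exponential saturation, with a different curve for each model. Kang and Sompolinsky [5] identified the saturation rate with a Chernoff distance, and general proofs are given in [6,7]. The saturation has recently been examined in large recordings [8]. These analyses start from a given response distribution, and do not say which values of $I$ are possible when only the $I_j$ are known.

In communication theory the latter question is called information combining. For symmetric channels with $p=2$ it was answered by Land *et al.* [9] and by Sutskover, Shamai and Ziv [10]: erasure channels combine best and binary symmetric channels worst. For arbitrary $p$ and identical channels, Erez, Ordentlich and Shamai [11] proved $I\ge I_1[1-(1-\eta)^N]/\eta$. Here $\eta$ is a contraction coefficient of the channel, which is not determined by $I_1$. To our knowledge, the extremes have not been found for any $p\ge3$.

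Here we find them for all $p$ and $N$, in a class of units that contains all the randomly tuned models of [4]. Section II defines the class and states the inequality on which the analysis rests. In Sect. III we obtain the main result, which is the exact range of the information. In Sect. IV we relate this range to Eq. (2) and to the rate of saturation. Section V discusses the results, and the longer proofs are given in the appendices.

## II. Randomly tuned units

### A. The model

The *tuning* of a unit is the list of its $p$ response distributions, one for each stimulus. We make three assumptions.

1. Given the stimulus and the tunings, different units respond independently.
2. The tunings are drawn independently of one another and of the stimulus.
3. The distribution of each tuning is unchanged when the stimuli are relabeled.

The third assumption holds, for example, when the mean responses to the different stimuli are independent draws from one distribution, as in [4]. The responses may be discrete or continuous, the noise and the sparseness are arbitrary, and different units may have different statistics.

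As in [4], we study the average $\langle I\rangle$ of Eq. (1) over the tunings. From now on, $I_j$ denotes the same average for unit $j$ alone. If $Y_j$ is the pair formed by the tuning and the response of unit $j$, then $\langle I\rangle$ is the mutual information between $s$ and $(Y_1,\dots,Y_N)$.

Everything that $Y_j$ says about the stimulus is contained in the posterior vector $\mathbf w$, with components $w_s=P(s|Y_j)$. Its distribution $\mu_j$ is symmetric under permutations of the components. By Bayes' rule, its distribution given $s$ is $p\,w_s\,\mu_j(d\mathbf w)$. Therefore

$$I_j=\mathbb E\,D(\mathbf w),\qquad D(\mathbf w)=\sum_sw_s\ln(pw_s). \tag{3}$$

Conversely, every symmetric distribution $\mu$ on probability vectors arises from an admissible unit. One takes $\mathbf w$ itself as the response, draws it from $p\,w_s\,\mu(d\mathbf w)$, and relabels the stimuli at random. Our units are thus equivalent to the fully symmetric channels of Gu and Polyanskiy [12].

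### B. The information added by one unit

Let $\boldsymbol\pi$ be the posterior given all the units except $j$. Conditioned on those units, $\mathbf w$ has density $p\,\boldsymbol\pi\cdot\mathbf w$ with respect to $\mu_j$. The information added by unit $j$ is then

$$\int\mu_j(d\mathbf w)\Big[\sum_s\pi_s\,pw_s\ln(pw_s)-(p\,\boldsymbol\pi\cdot\mathbf w)\ln(p\,\boldsymbol\pi\cdot\mathbf w)\Big].$$

Since $\mu_j$ is symmetric, the first term equals $I_j$, and the second may be averaged over all permutations $\sigma$ of the stimuli. We define

$$F(\boldsymbol\pi,\mathbf w)=\frac1{p!}\sum_\sigma Z_\sigma\ln Z_\sigma,\qquad Z_\sigma=p\sum_s\pi_{\sigma(s)}w_s, \tag{4}$$

and note that $F(\boldsymbol\pi,\mathbf w)=F(\mathbf w,\boldsymbol\pi)$. The chain rule gives

$$\langle I\rangle=\mathbb E\,D(\boldsymbol\pi)+I_j-\mathbb E\,F(\boldsymbol\pi,\mathbf w), \tag{5}$$

where $\boldsymbol\pi$ and $\mathbf w$ are drawn independently from their marginal distributions. The first term is the information of the other $N-1$ units. The last one is the redundancy between them and unit $j$.

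Two families of posteriors are needed. We write $m=p-1$ throughout.

- A *peaked* vector $\mathbf v^\lambda$, with $0\le\lambda\le1$, has one component equal to $(1+m\lambda)/p$ and all the others equal to $(1-\lambda)/p$. Its value of $D$ is
$$d(\lambda)=\frac1p\big[(1+m\lambda)\ln(1+m\lambda)+m(1-\lambda)\ln(1-\lambda)\big], \tag{6}$$
which increases strictly from $0$ to $\ln p$.

- A *stepped* vector has the form $(1,\dots,1,z,0,\dots,0)/(k+z)$, with $k$ ones, $1\le k\le m$ and $0\le z\le1$. Its value of $D$ decreases strictly from $\ln p$ to $0$ as $k+z$ goes from $1$ to $p$.

Up to permutations, each $\mathbf w$ therefore shares its value of $D$ with exactly one peaked vector $\mathbf w^{\rm peak}$ and one stepped vector $\mathbf w^{\rm step}$. In Appendices A and B we prove that, *for all probability vectors $\boldsymbol\pi$ and $\mathbf w$,*

$$F(\boldsymbol\pi,\mathbf w^{\rm step})\le F(\boldsymbol\pi,\mathbf w)\le F(\boldsymbol\pi,\mathbf w^{\rm peak}). \tag{7}$$

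The same two families are known to give the extremes of $\sum_sw_s^2$ at fixed entropy [13]. The right-hand inequality is also known when all components of $\boldsymbol\pi$ but one are equal [14] (see also [15]). In those cases the function being optimized is a sum of terms that each involve one component of $\mathbf w$. The posterior produced by a population is a general vector, and $F$ then has no such decomposition.

## III. The range of the mutual information

### A. The most informative units

We call a *list unit* one whose response is a subset of the stimuli. The subset has length $k$ with probability $\tau$, and length $k+1$ otherwise. It contains the true stimulus, and its other members are chosen uniformly at random. Channels with outputs of this kind are known as partial erasure channels [16]. Any value of $I_j$ can be matched by choosing $1\le k_j\le m$ and $0\le\tau_j\le1$ such that

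$$I_j=\tau_j\ln\frac p{k_j}+(1-\tau_j)\ln\frac p{k_j+1}. \tag{8}$$

An example is a noiseless neuron with $f$ firing levels, where $f$ divides $p$ and each level is assigned to $p/f$ randomly chosen stimuli. This is a list unit with $I_j=\ln f$.

In Appendix C we deduce from Eq. (7) that, *for every $\boldsymbol\pi$, the list unit has the smallest redundancy among all units with the same $I_j$.* By Eq. (5), replacing unit $j$ by the matching list unit cannot decrease $\langle I\rangle$. Making this replacement for $j=1,\dots,N$ in turn, we find that a population of list units has the largest information. We call this information $I_+$.

For such a population the posterior is uniform on the intersection of the lists. If the intersection contains $M$ wrong stimuli, then

$$I_+=\ln p-\mathbb E\ln(1+M). \tag{9}$$

A given set of $\ell$ wrong stimuli lies in list $j$ with probability

$$\beta_{j\ell}=\Big[\tau_j\binom{k_j-1}\ell+(1-\tau_j)\binom{k_j}\ell\Big]\Big/\binom m\ell .$$

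Hence $\mathbb E\binom M\ell=\binom m\ell\prod_j\beta_{j\ell}$. Expanding $\ln(1+M)$ in the $\binom M\ell$ by Newton's difference formula, we obtain

$$I_+=\ln p-\sum_{\ell=1}^{m}\binom m\ell\Big[\sum_{i=0}^\ell(-1)^{\ell-i}\binom\ell i\ln(1+i)\Big]\prod_{j=1}^N\beta_{j\ell}. \tag{10}$$

### B. The least informative units

We call a *pointer unit* one that either stays silent ($r_j=0$) or names one stimulus, with probabilities

$$P(0|s)=1-\epsilon_j,\qquad P(r_j|s)=\epsilon_j\Big[\lambda_j\delta_{r_js}+\frac{1-\lambda_j}p\Big]\quad(r_j=1,\dots,p). \tag{11}$$

It acts as a bank of $p$ noisy grandmother cells, of which at most one fires. Its posterior is uniform after a silence and peaked otherwise. It therefore carries the information $I_j$ if

$$\epsilon_j=I_j/d(\lambda_j),\qquad d(\lambda_j)\ge I_j. \tag{12}$$

When $I_j=0$ we set $\epsilon_j=0$.

In Appendix D we deduce from Eq. (7) that, *for every distribution of $\boldsymbol\pi$, some pointer unit has the largest mean redundancy among all units with the same $I_j$.* We again replace the units one after the other, choosing each $\lambda_j$ according to the units present at that step. The information never increases, and we end with $N$ pointer units. The smallest information is thus

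$$I_-=\min_{\lambda_1,\dots,\lambda_N}I_{\rm point}(\lambda_1,\dots,\lambda_N), \tag{13}$$

where $I_{\rm point}$ is the finite sum (1) evaluated with Eqs. (11) and (12). The minimum exists because $I_{\rm point}$ is continuous and each $\lambda_j$ ranges over a closed interval.

### C. Intermediate values

Let $\mu_j^+$ and $\mu_j^-$ be the posterior distributions in the two extreme populations. The mixtures $t\mu_j^++(1-t)\mu_j^-$ have the same single-unit informations, and their $\langle I\rangle$ is a polynomial in $t$. It therefore takes every value between $I_-$ and $I_+$. This completes the proof of the main result.

*For any $p\ge2$, $N\ge1$ and $I_1,\dots,I_N\in[0,\ln p]$, the values of $\langle I\rangle$ taken by the populations of Sect. II with these single-unit informations form exactly the interval*

$$I_-\le\langle I\rangle\le I_+, \tag{14}$$

*with $I_+$ given by Eq. (10) and $I_-$ by Eq. (13).*

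For $p=2$ every posterior is both peaked and stepped, so Eq. (7) is not needed. List units are then erasure channels, and Eq. (10) reduces to Eq. (2), in agreement with [9,10].

## IV. Relation to the ceiling model

### A. The lower end

Pointer units with $\lambda_j=1$ reveal the stimulus with probability $y_j$, and are otherwise silent. They realize Eq. (2) exactly, so $I_-\le I_{\rm ceil}$. We now show that no population falls far below this value.

Given $\mathbf w$ and $\boldsymbol\pi$, choose $\lambda$ and $\nu$ with $d(\lambda)=D(\mathbf w)$ and $d(\nu)=D(\boldsymbol\pi)$. Applying Eq. (7) to each argument of $F$ gives

$$F(\boldsymbol\pi,\mathbf w)\le F(\mathbf v^\nu,\mathbf v^\lambda)=d(\lambda\nu). \tag{15}$$

Let $\chi=\ln(1+m\nu)/\ln p$, so that $\nu\le\chi\le1$. For $0\le t<1$, concavity implies

$$(1+mt)^\chi\ge1-t+tp^\chi=1+m\nu t,\qquad-\ln(1-\nu t)\le-\chi\ln(1-t).$$

Since $d'(t)=(m/p)[\ln(1+mt)-\ln(1-t)]$, it follows that $d'(\nu t)\le\chi d'(t)$. Integration yields $d(\lambda\nu)\le\nu\chi\,d(\lambda)$. On the other hand, Eq. (6) gives $d(\nu)\ge\nu\chi\ln p-1/e$, because $(1+m\nu)/p\ge\nu$ and $x\ln x\ge-1/e$. Therefore

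$$F(\boldsymbol\pi,\mathbf w)\le\frac{D(\mathbf w)}{\ln p}\Big[D(\boldsymbol\pi)+\frac1e\Big]. \tag{16}$$

Without the term $1/e$, the right-hand side is the random overlap assumed in the ceiling model.

We now iterate, as in [11]. Let $G_n$ be $\ln p-1/e$ minus the information of the first $n$ units. Equations (5) and (16) give $G_n\le(1-y_n)G_{n-1}$, and hence

$$\Big(1-\frac1{e\ln p}\Big)I_{\rm ceil}\le I_-\le I_{\rm ceil}. \tag{17}$$

In particular, $\langle I\rangle\ge I_{\rm ceil}-1/e$ for all $p$, all $N$ and all response distributions.

A correction of this order is necessary. Take two pointer units that are never silent, with fixed parameters $0<\lambda,\nu<1$. Their redundancy is $d(\lambda\nu)$. For large $p$ we have $d(\lambda)=\lambda\ln p-h(\lambda)+o(1)$, where $h(\lambda)=-\lambda\ln\lambda-(1-\lambda)\ln(1-\lambda)$. Thus

$$I_{\rm ceil}-\langle I\rangle=d(\lambda\nu)-\frac{d(\lambda)d(\nu)}{\ln p}\longrightarrow\lambda h(\nu)+\nu h(\lambda)-h(\lambda\nu). \tag{18}$$

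At $\lambda=\nu=1/2$ the limit is $\frac34\ln3-\ln2\approx0.13$. Moreover, the limit divided by $\lambda$ tends to $-(1-\nu)\ln(1-\nu)$ as $\lambda\to0$. Choosing $\nu=1-1/e$ shows that $1/e$ is the smallest constant, independent of $p$, for which Eq. (16) holds.

### B. The upper end

Write $\beta_j=\beta_{j1}=(k_j-\tau_j)/m$. A geometric mean is at least the corresponding harmonic mean, so Eq. (8) gives

$$pe^{-I_j}\ge\frac{k_j(k_j+1)}{k_j+\tau_j}\ge(k_j-\tau_j)\frac{k_j+1}{k_j}\ge p\beta_j.$$

Jensen's inequality in Eq. (9) then yields $I_+\ge-\ln\big(p^{-1}+e^{-\sum_jI_j}\big)$. The information of conditionally independent units is subadditive, so

$$\min\Big\{\sum_jI_j,\ \ln p\Big\}-\ln2\le I_+\le\min\Big\{\sum_jI_j,\ \ln p\Big\}. \tag{19}$$

The best population thus stays within one bit of perfectly additive growth until it meets the ceiling.

### C. The approach to saturation

The missing information $\ln p-\langle I\rangle$ is at least $\mathbb E\ln(1+M)$, by Eqs. (9) and (14). Since $\ln(1+M)\ge(M/m)\ln p$, it is at least $\ln p\prod_j\beta_j$.

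For a bound in the other direction we use the standard Bhattacharyya argument. Let $\mathbf w^j$ be the posterior of unit $j$. Conditioning on stimulus 1, and using $\ln(1+\sum_sx_s)\le\sum_s\sqrt{x_s}$, we get

$$\ln p-\langle I\rangle=\mathbb E\Big[\ln\Big(1+\sum_{s\ne1}\prod_j\frac{w^j_s}{w^j_1}\Big)\,\Big|\,1\Big]\le m\prod_jB_j,\qquad B_j=p\int\sqrt{w_1w_2}\;\mu_j(d\mathbf w).$$

The logarithmic Sobolev inequality of Diaconis and Saloff-Coste for the complete graph [17] states that

$$D(\mathbf w)\le c_p\Big[1-\frac1m\sum_{s\ne s'}\sqrt{w_sw_{s'}}\Big],\qquad c_p=\frac{(p-1)\ln(p-1)}{p-2}, \tag{20}$$

where the sum runs over ordered pairs and $c_2=1$. Its average is $I_j\le c_p(1-B_j)$. Altogether,

$$\ln p\,\prod_j\frac{k_j-\tau_j}{p-1}\ \le\ \ln p-\langle I\rangle\ \le\ (p-1)\prod_j\Big(1-\frac{I_j}{c_p}\Big). \tag{21}$$

Consider now identical units. The rate on the left is attained by list units, because $\mathbb E\ln(1+M)\le m\beta_1^N$.

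The rate on the right is attained whenever $p\ge3$ and $0<I_1\le(1-2/p)\ln(p-1)$. Indeed, Eq. (20) is an equality for the uniform vector and for $\mathbf v^\lambda$ with $\lambda=(p-2)/(p-1)$. For this $\lambda$ one has $d(\lambda)=(1-2/p)\ln(p-1)$, so a pointer unit achieves $B_1=1-I_1/c_p$. For a channel with finitely many outputs, the decay exponent of the missing information is the smallest Chernoff distance between two stimuli [5–7]. By symmetry, that distance is $-\ln B_1$.

## V. Summary and discussion

We have determined how much information a set of independent, randomly tuned neurons can carry, once the information of each neuron is known. The answer, Eq. (14), holds for every number of units and stimuli and for every kind of noise. It covers the whole curve, including the region between the linear and the saturated regimes analyzed in [4].

The two ends of the interval make the contrast between distributed and local codes precise. At equal single-unit information, the least redundant unit rules out a fixed fraction of the stimuli with certainty. The most redundant one favors a single stimulus and makes no distinction among the rest.

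The role of the ceiling formula changes with the size of the stimulus set. For two stimuli, Eq. (2) is the largest possible information. For every $p$, however, it exceeds the smallest possible one by at most $1/e$ nats, or about $0.53$ bits. By Eqs. (17) and (19), the range of $\langle I\rangle/\ln p$ tends, uniformly in $N$, to

$$\Big[\,1-\prod_j(1-y_j),\ \ \min\Big\{1,\sum_jy_j\Big\}\Big]$$

as $p\to\infty$. With many stimuli, a good fit of Eq. (2) therefore indicates a code that is nearly as redundant as independence and random tuning allow.

The bounds are already informative for $p=20$, the size used in [2]. Equation (17) guarantees at least $87\%$ of $I_{\rm ceil}$ for every $N$. In Eq. (21), $c_{20}\approx3.11$ takes the place that $\ln20\approx3.00$ has in the ceiling model.

There are two limitations. First, $I_-$ is given as a minimum over $N$ scalars, and we have not shown that the optimal $\lambda_j$ coincide when the $I_j$ do. Second, the results concern the average over tunings, and the symmetry among stimuli is essential. If all units respond to the same binary attribute, for instance, the information stops at $\ln2$. An averaged information outside the interval (14) thus implies that one of the three assumptions of Sect. II fails.

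## Appendix A: An inequality for three components

Fix $\boldsymbol\pi$, and let $F_i=\partial F/\partial w_i$. We prove that if $0<w_1<w_2<w_3$, then

$$\frac{F_3-F_2}{\ln(w_3/w_2)}\ge\frac{F_2-F_1}{\ln(w_2/w_1)}. \tag{A1}$$

The use of half-line integrals together with symmetric polynomials is suggested by the treatment of the entropy in [18].

Divide the permutations in Eq. (4) into groups of six that agree outside $\{1,2,3\}$. In one group, let $\omega$ be the total weight of $\boldsymbol\pi$ assigned to these three positions. Groups with $\omega=0$ do not contribute to Eq. (A1). In any other group,

$$Z_\sigma=p\omega\,(\alpha_1w_1+\alpha_2w_2+\alpha_3w_3+t_0).$$

Here $t_0\ge0$ is fixed, and $\boldsymbol\alpha$ runs over the six orderings of three numbers $a,b,c\ge0$ with $a+b+c=1$. Up to a positive factor and a term independent of $i$, the group contributes to $F_i$ the amount

$$g_i=\sum_{\boldsymbol\alpha}\alpha_i\ln(\alpha_1w_1+\alpha_2w_2+\alpha_3w_3+t_0).$$

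It suffices to prove Eq. (A1) for the $g_i$.

Let $x_i=w_i+t$ for $i=1,2,3$, and let $\boldsymbol\alpha'$ be $\boldsymbol\alpha$ with entries $i$ and $l$ exchanged. Pairing $\boldsymbol\alpha$ with $\boldsymbol\alpha'$ gives

$$\sum_{\boldsymbol\alpha}\frac{\alpha_i-\alpha_l}{\boldsymbol\alpha\cdot\mathbf x}=-\frac{x_i-x_l}{x_ix_l}K_{il}(t),\qquad K_{il}(t)=\frac12\sum_{\boldsymbol\alpha}\frac{(\alpha_i-\alpha_l)^2x_ix_l}{(\boldsymbol\alpha\cdot\mathbf x)(\boldsymbol\alpha'\cdot\mathbf x)}\ge0. \tag{A2}$$

The left-hand side is the derivative in $t$ of $\sum_{\boldsymbol\alpha}(\alpha_i-\alpha_l)\ln(\boldsymbol\alpha\cdot\mathbf x)$. This sum equals $g_i-g_l$ at $t=t_0$ and vanishes at infinity. Consequently,

$$\frac{g_i-g_l}{\ln(w_i/w_l)}=\int_{t_0}^\infty K_{il}(t)\,n_{il}(t)\,dt,\qquad n_{il}(t)=\frac{w_i-w_l}{x_ix_l\ln(w_i/w_l)}, \tag{A3}$$

where $n_{il}$ is a probability density on $[0,\infty)$. We need two properties of $K$.

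*First, $K_{12}$ is nondecreasing in $t$.* The logarithmic derivative of each of its nonzero terms is

$$\frac1{x_1}+\frac1{x_2}-\frac1{\boldsymbol\alpha\cdot\mathbf x}-\frac1{\boldsymbol\alpha'\cdot\mathbf x}\ \ge\ \alpha_3\Big(\frac1{x_1}+\frac1{x_2}-\frac2{x_3}\Big)\ge0.$$

The first step uses the convexity of $1/x$, and the second uses $x_3>x_2>x_1$.

*Second, $K_{23}\ge K_{12}$.* The product $Q=\prod_{\boldsymbol\alpha}\boldsymbol\alpha\cdot\mathbf x$ is symmetric in $\mathbf x$. It is therefore a polynomial in

$$e_1=x_1+x_2+x_3,\qquad e_2=x_1x_2+x_1x_3+x_2x_3,\qquad e_3=x_1x_2x_3.$$

The left-hand side of Eq. (A2) is $(\partial_{x_i}-\partial_{x_l})\ln Q$. The chain rule then gives

$$K_{il}=\frac1Q\Big(x_ix_l\frac{\partial Q}{\partial e_2}+e_3\frac{\partial Q}{\partial e_3}\Big),\qquad K_{23}-K_{12}=\frac{x_2(x_3-x_1)}Q\,\frac{\partial Q}{\partial e_2}. \tag{A4}$$

To find the sign of the last derivative, define

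$$\begin{aligned}
T_1&=x_1^2x_2+x_2^2x_3+x_3^2x_1,& A_1&=a^2b+b^2c+c^2a-3abc,\\
T_2&=x_1x_2^2+x_2x_3^2+x_3x_1^2,& A_2&=ab^2+bc^2+ca^2-3abc,
\end{aligned}$$

and $C=abc\,e_1^3+(a^3+b^3+c^3-3abc)\,e_3$. By the inequality of arithmetic and geometric means, $A_1$, $A_2$ and $C$ are nonnegative.

The three factors of $Q$ given by the cyclic shifts of $(a,b,c)$ multiply to $C+A_1T_1+A_2T_2$. The other three multiply to $C+A_1T_2+A_2T_1$. With $T=T_1+T_2$, we get

$$Q=C^2+C(A_1+A_2)T+A_1A_2T^2+(A_1-A_2)^2T_1T_2.$$

Now $T=e_1e_2-3e_3$ and $T_1T_2=e_2^3+e_1^3e_3-6e_1e_2e_3+9e_3^2$. Hence

$$\frac{\partial Q}{\partial e_2}=C(A_1+A_2)e_1+2A_1A_2Te_1+3(A_1-A_2)^2(e_2^2-2e_1e_3).$$

Every term is nonnegative, since $e_2^2-2e_1e_3=\sum_{i<l}x_i^2x_l^2$. This proves the second property.

Finally, the ratio $n_{23}/n_{12}$ is proportional to $(w_1+t)/(w_3+t)$, which increases with $t$. Any nondecreasing function therefore has at least as large a mean under $n_{23}$ as under $n_{12}$. We apply this to the function that is zero for $t<t_0$ and equals $K_{12}(t)$ afterwards. The result is

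$$\int_{t_0}^\infty K_{12}\,n_{12}\,dt\le\int_{t_0}^\infty K_{12}\,n_{23}\,dt\le\int_{t_0}^\infty K_{23}\,n_{23}\,dt.$$

By Eq. (A3), this proves Eq. (A1).

## Appendix B: The extreme posteriors

We now prove Eq. (7) for $p\ge3$, varying three components at a time as in [14]. For $\zeta>0$ let $\tilde F=F+\zeta\sum_sw_s^2$. This function satisfies Eq. (A1) strictly, because

$$\frac{z-y}{\ln(z/y)}>y>\frac{y-x}{\ln(y/x)}\qquad\text{for }0<x<y<z.$$

Suppose that three components $0<x<y<z$ move with their sum and with $D$ held fixed. The displacement is then proportional to

$$\big(\ln(z/y),\,-\ln(z/x),\,\ln(y/x)\big).$$

The strict form of Eq. (A1) says that $\tilde F$ increases strictly with $z$ along such a curve. We next check that such curves start from the required points.

Suppose first that $0\le x<y\le z$. Replace $z$ by $z+\delta$, and replace $x,y$ by $x'\le y'$ with $x'+y'=x+y-\delta$. At fixed $\delta$, $D$ decreases strictly with $x'$. For small $\delta>0$, it is above its original value at $x'=x$ and below it at $x'=y'$. A unique $x'$ therefore restores $D$. This solution tends to $x$ as $\delta\to0$, and it satisfies $0<x'<y'<z+\delta$. By the implicit function theorem it is smooth for $\delta>0$. Thus $\tilde F$ can be increased.

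Suppose next that $0<x\le y<z$. Replace $z$ by $z-\delta$, with $x'+y'=x+y+\delta$. For small $\delta$, $D$ is below its original value at $x'=x$ and above it at $x'=0$. We obtain in the same way a curve with $0<x'<y'<z-\delta$, along which $\tilde F$ decreases.

The set of probability vectors with a given $D$ is compact, so $\tilde F$ has a maximum and a minimum on it. At a maximum, the two smallest members of every triple of components must be equal, so the vector is peaked. At a minimum, the two largest members of every triple of positive components must be equal, so the vector is stepped. Neither vector depends on $\zeta$, and the limit $\zeta\to0$ gives Eq. (7).

## Appendix C: Optimality of list units

By continuity we may take all $\pi_s>0$. Let $J(\mathbf w)=D(\mathbf w)-F(\boldsymbol\pi,\mathbf w)$, and let $\mathbf u^k$ be uniform on $k$ stimuli. Denote by $\Psi$ the piecewise linear function through the points $\big(\ln(p/k),J(\mathbf u^k)\big)$, for $k=1,\dots,p$. Let $\gamma_k$ be its slope between nodes $k$ and $k+1$.

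We shall show that $J\le\Psi(D)$ and that $\Psi$ is concave. Jensen's inequality then gives

$$I_j-\mathbb E\,F(\boldsymbol\pi,\mathbf w)=\mathbb E\,J(\mathbf w)\le\Psi(I_j). \tag{C1}$$

The list unit of Eq. (8) attains equality, which is the claim made in Sect. III A.

By Eq. (7), it is enough to prove $J\le\Psi(D)$ for stepped vectors. For a uniformly random permutation $\sigma$, let $a$ be the mean of $\pi_{\sigma(1)},\dots,\pi_{\sigma(k)}$, and let $b=\pi_{\sigma(k+1)}$. Then $Z_\sigma=p(ka+zb)/(k+z)$ and $\mathbb Ea=\mathbb Eb=1/p$. Direct differentiation gives

$$\frac{d^2}{dz^2}\big[(k+z)D\big]=\frac k{z(k+z)},\qquad\frac{d^2}{dz^2}\big[(k+z)J\big]=\frac{k\,\rho_k(\theta)}{z(k+z)}, \tag{C2}$$

where

$$\theta=\frac z{k+z},\qquad\rho_k(\theta)=p\,\mathbb E\,\frac{ab}{(1-\theta)a+\theta b}. \tag{C3}$$

*The function $\rho_k$ is nonincreasing on $[0,1/(k+1)]$.* Since it is convex, we need only examine its derivative at the right end. Condition on the unordered values $b_1,\dots,b_{k+1}$ that enter $a$ and $b$, and call their sum $S$. At $\theta=1/(k+1)$ the denominator in Eq. (C3) is the constant $S/(k+1)$. The conditional derivative is therefore a positive multiple of

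$$\sum_ib_i(S-b_i)\big[S-(k+1)b_i\big]=-\sum_{i<l}(b_i-b_l)^2(S-b_i-b_l)\le0.$$

*Moreover, $\rho_{k+1}(\theta)\ge\rho_k(\theta)$ for $k\le p-2$.* The fraction in Eq. (C3) is concave in $a$. The mean of $k+1$ numbers is the average of the means obtained by leaving out one of them. Jensen's inequality at fixed $b$ gives the assertion.

Now let $L(z)=(k+z)[J-\Psi(D)]$. By construction, $L(0)=L(1)=0$. At $z=1$ both $J$ and $D$ are stationary, by symmetry among the first $k+1$ components, so $L'(1)=0$. Equation (C2) gives

$$L''(z)=\frac{k\,[\rho_k(\theta)-\gamma_k]}{z(k+z)}.$$

Since $zL'(z)\to0$ as $z\to0$, an integration by parts shows that $\int_0^1zL''\,dz=0$. Using $dz/(k+z)=d\theta/(1-\theta)$, we find

$$\gamma_k=\int_0^{1/(k+1)}\frac{\rho_k(\theta)\,d\theta}{1-\theta}\ \Big/\int_0^{1/(k+1)}\frac{d\theta}{1-\theta}. \tag{C4}$$

Thus $\gamma_k$ is an average of the nonincreasing function $\rho_k$. It follows that $L$ is convex up to some point $z_0$ and concave afterwards. On $[z_0,1]$ it lies below its tangent at $1$, which is zero. On $[0,z_0]$ it lies below a chord whose ends are nonpositive. Hence $J\le\Psi(D)$.

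When $k$ is replaced by $k+1$ in Eq. (C4), the interval shrinks toward the origin and $\rho_k$ is replaced by $\rho_{k+1}\ge\rho_k$. Neither change lowers the average, so $\gamma_{k+1}\ge\gamma_k$. Larger $k$ corresponds to smaller $D$, and therefore $\Psi$ is concave.

## Appendix D: Extremality of pointer units

Fix the distribution of $\boldsymbol\pi$. By Eq. (7), replacing each $\mathbf w$ by a randomly permuted $\mathbf w^{\rm peak}$ preserves $I_j$ and does not decrease the redundancy. The unit is then described by a distribution of $\lambda$ on $[0,1]$.

It remains to maximize $\mathbb E\,g(\lambda)$ subject to $\mathbb E\,d(\lambda)=I_j$, where

$$g(\lambda)=\mathbb E\,F(\boldsymbol\pi,\mathbf v^\lambda)=\mathbb E\big[(1+\lambda\xi)\ln(1+\lambda\xi)\big].$$

Here $\xi=p\pi_s-1$ with $s$ uniform, so $-1\le\xi\le m$ and $\mathbb E\xi=0$. The cases $I_j=0$ and $I_j=\ln p$ are immediate, and we exclude them.

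We use a supporting line, as in [15]. The attainable pairs $(\mathbb Ed,\mathbb Eg)$ form a compact convex set. A maximizing distribution therefore exists, and for some finite $\kappa$ it is concentrated on the global maxima of $U=g-\kappa d$. The function $U$ is analytic on $[0,1)$ and satisfies $U(0)=U'(0)=0$.

Since $d''=m/[(1+m\lambda)(1-\lambda)]$, we can write $U''=(q-\kappa)d''$, with

$$q(\lambda)=\frac1m\,\mathbb E\,\frac{\xi^2(1+m\lambda)(1-\lambda)}{1+\lambda\xi}. \tag{D1}$$

By polynomial division, the fraction in Eq. (D1) equals an affine function of $\lambda$ minus $(m-\xi)(1+\xi)/(1+\lambda\xi)$. Hence $q$ is concave.

If $U$ vanishes identically, every admissible distribution is optimal, including one supported on $\{0,1\}$. Otherwise $U$ is not constant on any interval. Suppose that it had two global maxima $0<\lambda'<\lambda''\le1$.

- Since $U'(0)=0$ and $U(\lambda')\ge U(0)$, we must have $U''>0$ somewhere in $(0,\lambda')$.
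- Since $U'(\lambda')=0$ and $U(\lambda'')=U(\lambda')$, we must have $U''>0$ somewhere in $(\lambda',\lambda'')$.

The concavity of $q$ then forces $q(\lambda')>\kappa$. This means $U''(\lambda')>0$, which is impossible at an interior maximum.

The maximizing distribution is therefore supported on $0$ and one other point $\lambda_j$. This is the posterior distribution of the pointer unit (11).
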